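\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}

\begin{document}
\title[Stabilizers of arbitrary finite groups]
{The number of stabilizer subgroups of an arbitrary finite group acting on a manifold}
\author{Claude}
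\date{Autonomous unpublished manuscript}

\begin{abstract}
Csik\'os, Mundet i Riera, Pyber and Szab\'o proved that a finite $p$-group acting on a compact manifold has a subgroup of bounded index with boundedly many stabilizers, and asked whether this is true for all finite groups. We show that it is true in dimensions $d\le3$ and false in every dimension $d\ge5$, and we find the optimal substitute. For $d\ge 5$, in terms of the number of primes dividing the order of the group, the optimal bound is exponential for continuous actions. For smooth actions on closed manifolds it is polynomial of degree exactly $\binom{m}{\lfloor m/2\rfloor}$, where $m=\lfloor (d-1)/2\rfloor$.
\end{abstract}
\maketitle

\section{Introduction}

How many different stabilizers can a finite group have when it acts on a given manifold? Dihedral groups acting on the circle show that there is no bound, unless one may first pass to a subgroup of bounded index.

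\begin{defn}
For an action of a group $G$ on a set $X$, we write $G_x$ for the stabilizer of $x$, $X^K$ for the fixed set of $K\le G$, and
$\Stab(G,X)=\{G_x\mid x\in X\}$.
If $G$ is finite, $\omega(G)$ is the number of distinct primes dividing $|G|$.
\end{defn}

For $p$-groups, Csik\'os, Mundet i Riera, Pyber and Szab\'o obtained the following bound.

\begin{thm}[{\cite[Theorem 1.3]{CMPS}}]\label{thm:CMPS}
Let $M$ be a topological manifold with finitely generated $H_*(M;\BZ)$. There is an integer $C_0$, depending only on $\dim M$ and $H_*(M;\BZ)$, such that any finite $p$-group acting continuously and effectively on $M$ has a characteristic subgroup $H$ of index at most $C_0$ which contains the center and satisfies $|\Stab(H,M)|\le C_0$.
\end{thm}

They asked whether the restriction to $p$-groups is necessary.

\begin{question}[{\cite[Question 1.9]{CMPS}, \cite[Question 12.2]{Survey}}]\label{question}
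Given a compact manifold $M$, is there a number $C$ such that every finite group acting continuously on $M$ has a subgroup $H$ of index at most $C$ with $|\Stab(H,M)|\le C$?
\end{question}

We extend Theorem~\ref{thm:CMPS} to all finite groups, with bounds whose order of growth in $\omega(G)$ is optimal in every dimension. Our main results are the next three theorems.

\begin{thm}\label{thm:continuous}
Let $M$ be a topological $d$-manifold with finitely generated $H_*(M;\BZ)$. There is a number $C$, depending only on $d$ and $H_*(M;\BZ)$, such that every finite group $G\ne\{1\}$ acting continuously and effectively on $M$ has a characteristic subgroup $H$ of index at most $C$ which contains the center of $G$ and satisfies
\[
|\Stab(H,M)|\le
\begin{cases}
C&\text{if } d\le2,\\
C\,\omega(G)&\text{if } d=3,4,\\
C^{\omega(G)}&\text{if } d\ge5.
\end{cases}
\]
\end{thm}

For smooth actions the exponential bound can be replaced by a polynomial one. Put
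\[
e(d)=\binom{m}{\lfloor m/2\rfloor},\qquad\text{where } m=\Big\lfloor\frac{d-1}2\Big\rfloor .
\]
For $d=3,4,\dots,10$ the values of $e(d)$ are $1,1,2,2,3,3,6,6$.

\begin{thm}\label{thm:smooth}
Let $M$ be a closed smooth manifold of dimension $d\ge3$. There is a number $C$, depending only on $d$ and $H_*(M;\BZ)$, such that every finite group $G\ne\{1\}$ acting smoothly and effectively on $M$ has a characteristic subgroup $H$ of index at most $C$ which contains the center of $G$ and satisfies
\[
|\Stab(H,M)|\le C\,\omega(G)^{e(d)}.
\]
\end{thm}

\begin{thm}\label{thm:examples}
Let $d\ge5$, and let $n$ be a product of $\omega\ge3$ distinct primes.
\begin{enumerate}[\indent(a)]
\item The cyclic group $\BZ_n$ acts continuously on $S^d$ so that every subgroup is a stabilizer. More generally, for $1\le t\le d/5$ the group $\BZ_n^t$ acts continuously and effectively on $S^d$ with at least $2^{t\omega}$ stabilizers.
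\item The group $\BZ_n$ acts smoothly on $S^3\times S^{d-3}$ so that the stabilizers are exactly the subgroups whose order has at most $e(d)$ prime factors.
\end{enumerate}
\end{thm}

If all primes dividing $n$ exceed $C$, then these groups have no proper subgroup of index at most $C$. This gives the following.

\begin{cor}\label{cor:optimal}
Let $d\ge5$. Question~\ref{question} has a negative answer for $S^d$, and for $S^3\times S^{d-3}$ it has a negative answer even for smooth actions. The exponential bound in Theorem~\ref{thm:continuous} cannot be replaced by a subexponential one, and the exponent $e(d)$ in Theorem~\ref{thm:smooth} cannot be lowered.
\end{cor}

\begin{rem}\label{rem:Seifert}
The linear bounds for $d=3,4$ are optimal as well. For distinct primes $p_1,\dots,p_\omega$, Seifert \cite{Seifert} constructed an integral homology $3$-sphere $\Sigma$ with a smooth circle action which is free outside $\omega$ orbits, whose stabilizers have orders $p_1,\dots,p_\omega$. The subgroup of order $p_1\cdots p_\omega$ has $\omega+1$ stabilizers on $\Sigma$ and on $\Sigma\times S^1$, and the homology of these manifolds does not depend on the primes.
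\end{rem}

The manifolds in this remark vary with the group. For a fixed manifold we have two positive results.

\begin{thm}\label{thm:positive}
Question~\ref{question} has an affirmative answer
\begin{enumerate}[\indent(a)]
\item for smooth actions on spheres of even dimension;
\item for continuous actions on compact manifolds of dimension at most $3$.
\end{enumerate}
\end{thm}

Thus on $S^6$ the answer is yes for smooth actions and no for continuous ones. We do not decide Question~\ref{question} for a fixed $4$-manifold. Nor do we find the best base of the exponential in Theorem~\ref{thm:continuous}; Theorem~\ref{thm:examples}(a) shows that on $S^d$ it is at least $2^{\lfloor d/5\rfloor}$.

Question~\ref{question} was answered affirmatively by Mundet i Riera \cite{Discsym} for closed oriented $d$-manifolds with a map of nonzero degree to the $d$-torus, and by Daura Serrano \cite{Daura} for a large class of closed aspherical manifolds, including those of dimension $3$. Although it is listed as open in \cite{Survey,Daura}, a counterexample is implicit in the work of Montgomery and Yang \cite{MY}. They constructed smooth circle actions on $S^7$ with any finite number of exceptional orbits of prescribed pairwise coprime orders, and these give $\omega+1$ stabilizers as in Remark~\ref{rem:Seifert}. Related nonlinear circle actions in dimension $5$ are due to Stein \cite{Stein} and Koll\'ar \cite{Kollar}. So we claim no novelty for the bare existence of a counterexample. The bound $C^{\omega(G)}$, for its part, is a quick consequence of Theorem~\ref{thm:CMPS} and the solution of Ghys's conjecture \cite{CPS}. The main new points are that this bound is sharp, that it drops to a polynomial for smooth actions, and the exact degree of that polynomial. Our examples follow the classical method of building an equivariant complex and thickening it with equivariant handles; see \cite{Oliver,HPT}.

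The paper is organized as follows. Section~\ref{sec:prelim} recalls Smith theory and reduces the upper bounds to nilpotent groups whose order has only large prime factors. Theorems~\ref{thm:continuous} and~\ref{thm:smooth} are proved in Sections~\ref{sec:continuous} and~\ref{sec:smooth}, and the examples are constructed in Section~\ref{sec:examples}. Theorem~\ref{thm:positive} is proved in the final section.

\section{Preliminaries}\label{sec:prelim}

Manifolds are second countable and, except in Section~\ref{sec:examples}, have no boundary. An action on a compact manifold with boundary has the same stabilizers as the action on its double, so Question~\ref{question} reduces to closed manifolds. It also reduces to effective actions, by dividing out the kernel.

In Sections~\ref{sec:prelim}--\ref{sec:smooth}, $M$ is a $d$-manifold with finitely generated integral homology, and $C_0$ is the constant of Theorem~\ref{thm:CMPS}. By the universal coefficient theorem there is a number $B$, depending only on $H_*(M;\BZ)$, such that $\dim H_*(M;\BF_p)\le B$ for all primes $p$. For $F\subseteq M$ we write $G_{(F)}$ for the subgroup fixing $F$ pointwise. The Sylow $p$-subgroup of a finite nilpotent group $G$ is denoted by $G_p$.

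\subsection{Smith theory}

We use the following standard facts; see \cite[Lemma 2.4 and Proposition 2.5]{CMPS}, \cite[Chapters III--V]{Borel} and \cite[Theorem V-16.32]{Bredon}.

\begin{prop}\label{prop:Smith}
Let a finite $p$-group $P$ act continuously on a manifold $N$ with $\dim H_*(N;\BF_p)\le B$.
\begin{enumerate}[\indent(a)]
\item $N^P$ has at most $B$ components, and each is a cohomology manifold over $\BF_p$.
\item If $p$ is odd, then every component $F$ of $N^P$ has even codimension. The codimension is positive if $P$ acts nontrivially on the component of $N$ containing $F$.
\item A component $F$ of dimension at most $2$ is a topological manifold, and $\dim H_*(F;\BF_p)\le B$.
\item If $N$ is a sphere, then $N^P$ is empty, or connected, or a pair of points.
\end{enumerate}
\end{prop}

\subsection{Reduction to large primes}

Csik\'os, Pyber and Szab\'o \cite[Theorem 1.4]{CPS} proved that every finite group acting continuously and effectively on $M$ has a nilpotent normal subgroup whose index is bounded in terms of $d$ and $H_*(M;\BZ)$.

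\begin{lem}\label{lem:reduction}
Every finite group $G$ acting continuously and effectively on $M$ has a nilpotent characteristic subgroup $H$, containing the center of $G$ and of index bounded in terms of $d$ and $H_*(M;\BZ)$, such that
\[
|\Stab(H,M)|\le C_0^{\omega(G)}.
\]
Moreover, for every $q\ge1$, the subgroup $L=\prod_{p>q}H_p$ satisfies
\[
|\Stab(H,M)|\le C_0^{\,q}\,|\Stab(L,M)|.
\]
\end{lem}
\begin{proof}
The Fitting subgroup $N$ of $G$ is characteristic, contains the center, and has bounded index by \cite{CPS}. Let $H_p\le N_p$ be the subgroup given by Theorem~\ref{thm:CMPS}, and let $H=\prod_pH_p$. Then $H$ is characteristic in $G$ and contains its center. For $p>C_0$ we have $H_p=N_p$, so $|N:H|\le C_0^{C_0}$. Since $H$ is nilpotent, $H_x=\prod_p(H_p)_x$ for every $x\in M$. This gives both inequalities.
\end{proof}

\begin{defn}
A nontrivial finite group is \emph{admissible} for $M$ if it is nilpotent and all primes dividing its order exceed
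\[
p_0=\max\{d+1,\ B+1,\ BC_0\}.
\]
\end{defn}

By Lemma~\ref{lem:reduction}, it suffices to prove our upper bounds for admissible groups, and we may enlarge $p_0$ if convenient. We use three properties of an admissible group $G$.

First, $G$ acts trivially on any set with at most $p_0$ elements. Second, for any continuous action on $M$ we have $|\Stab(G_p,M)|\le C_0$, because $G_p$ has no proper subgroup of index at most $C_0$. Third, if $K\le G$, then every real representation of $K$ of dimension at most $d+1$ has the form
\begin{equation}\label{eq:linear}
\BR^s\oplus L_1\oplus\dots\oplus L_r,
\end{equation}
where $\BR^s$ is trivial and $K$ acts on each plane $L_i$ nontrivially by rotations. Indeed, the degree of an irreducible complex constituent divides $|K|$ and is at most $d+1$, so it equals $1$, and $|K|$ is odd.

\subsection{Fixed components}

Let an admissible group $G$ act continuously on $M$. Let $\CF$ be the set of those subsets of $M$ which are components of $M^K$ for some prime $p$ dividing $|G|$ and some $K\in\Stab(G_p,M)$. For $x\in M$ put $\CF_x=\{F\in\CF\mid x\in F\}$, and let $\CM_x$ be the set of members of $\CF_x$ that are minimal under inclusion. These sets are nonempty.

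\begin{lem}\label{lem:components}
With this notation:
\begin{enumerate}[\indent(a)]
\item $|\CF|\le BC_0\,\omega(G)$;
\item every $K\in\Stab(G_p,M)$ is normal in $G$, and every $F\in\CF$ is $G$-invariant;
\item $G_x$ is generated by the subgroups $G_{(F)}$ with $F\in\CM_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:Smith}(a). The group $G$ permutes the at most $C_0$ members of $\Stab(G_p,M)$ by conjugation, so it normalizes each member $K$. It then permutes the at most $B$ components of $M^K$, so it preserves each of them. This proves (b).

Clearly $G_{(F)}\le G_x$ for $F\in\CM_x$. Conversely, $K=(G_p)_x$ fixes the component of $M^K$ through $x$, and this component contains some $F\in\CM_x$. Hence $K\le G_{(F)}$. As $G_x=\prod_p(G_p)_x$, part (c) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:continuous}}\label{sec:continuous}

\begin{lem}\label{lem:surface}
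Let an admissible group $G$ act continuously on $M$. Let $F$ be a component of $M$ or a member of $\CF$, and assume that $\dim F\le2$. Then every $x\in F$ has $G_x=G_{(F)}$ or $G_x=G$. If $\dim F\le1$, then $G_x=G_{(F)}$.
\end{lem}
\begin{proof}
The set $F$ is a connected $G$-invariant manifold, by Proposition~\ref{prop:Smith}(c) and Lemma~\ref{lem:components}(b). Its integral homology has no odd torsion, since $\dim F\le2$. Therefore $\dim H_*(F;\BF_q)\le B$ for all odd primes $q$.

Suppose that $G_x\ne G_{(F)}$. Then for some prime $q$ the group $K=(G_q)_x$ acts nontrivially on $F$. By Proposition~\ref{prop:Smith}, $\dim F=2$ and $F^K$ consists of at most $B$ points. As $K$ is normal, $G$ permutes these points, so it fixes each of them. Hence $G_x=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
The case $d\ge5$ is contained in Lemma~\ref{lem:reduction}. In the other cases we may assume that $G$ is admissible. If $d\le2$, then Lemma~\ref{lem:surface}, applied to the components of $M$, gives $|\Stab(G,M)|\le B+1$.

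Let $d\le4$, and let $x$ lie in the component $M_0$ of $M$. If $G_x\ne G_{(M_0)}$, then some $(G_p)_x$ acts nontrivially on $M_0$. By Proposition~\ref{prop:Smith}(b), $x$ then lies in some $F\in\CF$ with $\dim F\le2$, so $G_x$ is $G_{(F)}$ or $G$. Thus
\[
|\Stab(G,M)|\le B+1+|\CF|\le B+1+BC_0\,\omega(G).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

In this section $M$ is smooth, and $G$ is an admissible group acting smoothly on $M$. Fix $x\in M$, and decompose the representation $T_xM$ of $G_x$ as in \eqref{eq:linear}. Each $F\in\CF_x$ is a component of $M^K$ for some $K\le G_x$. Hence
\[
T_xF=(T_xM)^K=\BR^s\oplus\bigoplus_{i\in I(F)}L_i
\]
for a subset $I(F)\subseteq\{1,\dots,r\}$. The key observation is that these subsets detect inclusions globally.

\begin{lem}\label{lem:antichain}
If $F,F'\in\CF_x$ and $I(F)\subseteq I(F')$, then $F\subseteq F'$. Consequently
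\[
|\CF_x|\le2^r\qquad\text{and}\qquad|\CM_x|\le\binom r{\lfloor r/2\rfloor}.
\]
\end{lem}
\begin{proof}
Let $F$ and $F'$ be components of $M^K$ and $M^{K'}$, and let $F''$ be the component of $M^{\langle K,K'\rangle}$ through $x$. It is a submanifold of $F$, closed as a subset, and $T_xF''=T_xF\cap T_xF'=T_xF$. So it is also open in $F$. As $F$ is connected, $F=F''\subseteq F'$.

It follows that $F\mapsto I(F)$ is injective on $\CF_x$ and maps $\CM_x$ to a family of sets none of which contains another. By Sperner's theorem \cite{Sperner}, such a family has at most $\binom r{\lfloor r/2\rfloor}$ members.
\end{proof}

Since $2r=d-s$, this is enough for odd $d$. For even $d$ we have to avoid the points with $s=0$. The choice of a generic element in the next proof is borrowed from \cite{Almost}.

\begin{lem}\label{lem:Euler}
Assume that $M$ is closed.
\begin{enumerate}[\indent(a)]
\item $\chi(M^K)=\chi(M)$ for every subgroup $K\le G$.
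\item Every $K\in\Stab(G,M)$ other than $G$ is the stabilizer of a point which is not isolated in $M^K$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $p$ divide $|G|$. Each member of $\Stab(G_p,M)$ that does not contain $K_p$ meets $K_p$ in at most $|K_p|/p$ elements. There are at most $C_0<p$ such members, so some $g_p\in K_p$ lies in none of them. Then $g_p$ and $K_p$ have the same fixed points. The element $g=\prod_pg_p$ has each $g_p$ among its powers, so its fixed set is $M^K$.

An element of prime order $p$ in $\mathrm{GL}(b,\BQ)$ exists only if $b\ge p-1$. Since $p_0\ge B+1$, the group $G$ acts trivially on $H_*(M;\BQ)$. The Lefschetz formula for $g$ now gives $\chi(M^K)=\chi(M)$.

(b) Put $M_K=\{x\in M\mid G_x=K\}$. In a suitable equivariant triangulation of $M$ \cite{Illman}, every $M_K$ is a union of open simplices. Let $c(K)$ be the sum of $(-1)^{\dim\sigma}$ over these simplices $\sigma$. By (a),
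\[
\sum_{K\le K'\le G}c(K')=\chi(M^K)=\chi(M)\qquad\text{for all }K\le G.
\]
Hence $c(G)=\chi(M)$, and downward induction gives $c(K)=0$ for all $K\ne G$. So if $K\ne G$ and $M_K\ne\emptyset$, then $M_K$ contains a simplex of positive dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemma~\ref{lem:reduction} we may assume that $G$ is admissible. Let $K\ne G$ be a stabilizer. By Lemma~\ref{lem:Euler}(b), $K=G_x$ for a point $x$ at which $s\ge1$. There $r\le\lfloor(d-1)/2\rfloor$, so $|\CM_x|\le e(d)$ by Lemma~\ref{lem:antichain}. By Lemma~\ref{lem:components}(c), $K$ is determined by $\CM_x$. The set $\CF$ has at most $|\CF|^{e(d)}$ nonempty subsets of size at most $e(d)$. Therefore
\[
|\Stab(G,M)|\le1+\big(BC_0\,\omega(G)\big)^{e(d)}.\qedhere
\]
\end{proof}

\begin{rem}
Compactness was used only in Lemma~\ref{lem:Euler}. For smooth actions on any manifold with finitely generated homology, the same proof gives a polynomial bound of degree $\binom r{\lfloor r/2\rfloor}$ with $r=\lfloor d/2\rfloor$.
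\end{rem}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

Let $\CP$ be the set of primes dividing $n$, and let $T\subset\BC$ be the circle group. For $\alpha\subseteq\CP$ put $n_\alpha=\prod_{p\in\alpha}p$, and let $\mu_\alpha\le T$ be the subgroup of order $n_\alpha$. We abbreviate $\mu_{\{p\}}$ to $\mu_p$. The groups $\mu_\alpha$ are the subgroups of $\mu_\CP\cong\BZ_n$.

We first build a $T$-complex with many orbit types and simple homotopy type. Its orbit space has dimension $2$, which allows us to thicken it without the dimension growing with $n$.

\subsection{A model complex}

By \emph{attaching a free $2$-cell} to a $T$-space along a loop $\gamma$ we mean attaching $T\times D^2$ by the map $(u,z)\mapsto u\gamma(z)$ on $T\times S^1$. Up to equivariant homotopy equivalence, the result depends only on the free homotopy class of $\gamma$.

Let $\CA$ be a family of nonempty subsets of $\CP$ which contains all subsets with one or two elements. Let $\Gamma$ be the graph with vertex set $\CA$ in which $\{p\}$ is joined to $\alpha$ whenever $p\in\alpha$ and $|\alpha|\ge2$. It is connected. Attaching discs along a basis of the free group $\pi_1(\Gamma)$, we get a contractible $2$-complex $\Lambda$.

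To each open cell $\sigma$ of $\Lambda$ we assign a subgroup $\mu_\sigma\le T$. It is $\mu_\alpha$ for the vertex $\alpha$, it is $\mu_p$ for the edges at $\{p\}$, and it is trivial for the discs. Let $Y$ be the quotient of $T\times\Lambda$ in which $T\times\{y\}$ is replaced by $T/\mu_\sigma$ for $y\in\sigma$, and let $Y_1\subseteq Y$ be the part over $\Gamma$. Thus $Y_1$ consists of the orbits $T/\mu_\alpha$, joined by cylinders $T/\mu_p\times[0,1]$ which are attached by the canonical projections. The space $Y$ is obtained from $Y_1$ by attaching free $2$-cells.

\begin{lem}\label{lem:model}
We have $\pi_1(Y)\cong\BZ$ and $H_i(Y;\BZ)=0$ for $i\ge2$. If $\CP\in\CA$, then the orbit over the vertex $\CP$ generates $\pi_1(Y)$.
\end{lem}
\begin{proof}
Collapse the contractible subcomplex $\{1\}\times\Lambda$. This does not change the homotopy type. The result has one vertex, and one cell $\hat\sigma$ of dimension $\dim\sigma+1$ for each cell $\sigma$ of $\Lambda$.

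The fundamental group is generated by elements $a_\alpha$, $\alpha\in\CA$, which satisfy $a_{\{p\}}=a_\alpha^{n_\alpha/p}$ for $p\in\alpha$. The numbers $n_\alpha/p$, $p\in\alpha$, have greatest common divisor $1$, so the elements $a_{\{p\}}$ already generate. Any two of them, $a_{\{p\}}$ and $a_{\{q\}}$, are powers of $a_{\{p,q\}}$. Hence $\pi_1(Y)$ is abelian.

The quotient map sends $T\times\sigma$ onto $\hat\sigma$ with degree $|\mu_\sigma|$. So $\hat\sigma\mapsto\sigma/|\mu_\sigma|$ identifies the reduced cellular chain complex, up to sign and a shift of degree by one, with the subcomplex
\[
D=\bigoplus_\sigma\frac1{|\mu_\sigma|}\,\BZ\,\sigma\ \subseteq\ C_*(\Lambda;\BQ).
\]
The cells $\sigma$ for which $p$ divides $|\mu_\sigma|$ form the closed star $\Gamma_p$ of $\{p\}$ in $\Gamma$. Therefore we have an exact sequence
\[
0\to C_*(\Lambda;\BZ)\to D\to\bigoplus_{p\in\CP}C_*\big(\Gamma_p;\tfrac1p\BZ/\BZ\big)\to0.
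\]
Both $\Lambda$ and the stars $\Gamma_p$ are contractible, so $H_i(D)=0$ for $i>0$. The augmentation maps this sequence to
\[
0\to\BZ\to\tfrac1n\BZ\to\bigoplus_{p\in\CP}\tfrac1p\BZ/\BZ\to0,
\]
and by the five lemma it induces an isomorphism $H_0(D)\cong\frac1n\BZ$. The orbit over $\alpha$ corresponds to $1/n_\alpha$. This proves all the assertions.
\end{proof}

\begin{cor}\label{cor:model}
\begin{enumerate}[\indent(a)]
\item If $\CP\in\CA$, then collapsing the orbit over $\CP$ to a point turns $Y$ into a contractible space.
\item Attaching one more free $2$-cell, along a loop in $Y_1$ which generates $\pi_1(Y)$, turns $Y$ into a space homotopy equivalent to $S^3$.
\end{enumerate}
\end{cor}
\begin{proof}
Attaching a disc along a generator of $\pi_1(Y)$ gives a simply connected acyclic complex, which is contractible. The space in (a) is homotopy equivalent to such a complex. The space in (b) is obtained from one by attaching a single $3$-cell.
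\end{proof}

\subsection{The building blocks}

We treat the two parts of the theorem in parallel. In each case we choose an integer $m\ge2$, a family $\CA$, and closed connected oriented smooth $(2m-1)$-manifolds $S_\alpha$, $\alpha\in\CA$, with the following properties.
\begin{enumerate}[\indent(i)]
\item The group $\mu_\alpha$ acts smoothly on $S_\alpha$, preserving the orientation. The action is free outside finitely many closed submanifolds of codimension at least $2$.
\item For each $p\in\alpha$, infinitely many points of $S_\alpha$ have stabilizer $\mu_p$ and tangent representation $R_p$. Here $R_p$ is a representation of $\mu_p$ which does not depend on $\alpha$ and has a nonzero trivial summand.
\end{enumerate}

\emph{The continuous case.} Let $m=2$, and let $\CA$ consist of all nonempty subsets of $\CP$. Let $\Sigma$ be the Seifert homology sphere of Remark~\ref{rem:Seifert} for the primes in $\CP$. Put $S_\alpha=\Sigma$, with the action of $\mu_\alpha\le T$. The points in (ii) are those of the orbit with stabilizer $\mu_p$. We have $R_p=\nu_p\oplus\BR$, where $\nu_p$ is the slice representation of that orbit.

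\emph{The smooth case.} Let $m=\lfloor(d-1)/2\rfloor$ and $j=\lfloor m/2\rfloor$, so that $1\le j<m$. Let $\CA$ consist of the nonempty subsets of $\CP$ with at most $e(d)=\binom mj\ge2$ elements. For $\alpha\in\CA$, choose pairwise distinct $j$-element sets $J_\alpha(p)\subset\{1,\dots,m\}$, $p\in\alpha$. Let $\zeta\in\mu_p$ act on $\BC^m$ by multiplying the coordinates indexed by $J_\alpha(p)$ by $\zeta$. This defines a representation of $\mu_\alpha=\prod_{p\in\alpha}\mu_p$. Let $S_\alpha$ be its unit sphere.

None of the sets $J_\alpha(p)$ contains another. So a point of $S_\alpha$ whose vanishing coordinates are exactly those in $J_\alpha(p)$ has stabilizer $\mu_p$. Its tangent representation is $R_p=\BC^j\oplus\BR^{2(m-j)-1}$, with the scalar action on $\BC^j$.

\smallskip
In both cases we define the \emph{blocks} and their \emph{regular boundaries} by
\[
N_\alpha=T\times_{\mu_\alpha}\cone(S_\alpha),\qquad
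\partial_0N_\alpha=T\times_{\mu_\alpha}S_\alpha,
\]
where $\cone$ denotes the closed cone. We make one exception. In the continuous case we put
\[
N_\CP=\cone(\Sigma)\times[-1,1],\qquad\partial_0N_\CP=\Sigma\times(-1,1),
\]
with $T$ acting through its action on $\Sigma$.

Each block deformation retracts equivariantly onto a \emph{core}. The core is the orbit $T/\mu_\alpha$ of the cone point, or a fixed point for the exceptional block. Each $\partial_0N_\alpha$ is a connected oriented smooth $2m$-manifold. For $p\in\alpha$ it contains infinitely many orbits with stabilizer $\mu_p$ and slice representation $R_p$; this holds for the exceptional block too. In the smooth case $\cone(S_\alpha)$ is a disc, so the blocks are smooth manifolds with boundary.

\subsection{Attaching handles}

For each edge of $\Gamma$, joining $\{p\}$ to $\alpha$, choose such an orbit in $\partial_0N_{\{p\}}$ and another in $\partial_0N_\alpha$, all chosen orbits being distinct. By the slice theorem they have disjoint tubular neighbourhoods of the form $T\times_{\mu_p}D(R_p)$, where $D(R_p)$ is the unit disc. Join the two neighbourhoods by the handle
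\[
\big(T\times_{\mu_p}D(R_p)\big)\times[0,1].
\]
Since $R_p$ has an orientation reversing automorphism, we can do this compatibly with the orientations. Here and below, corners created by handles are smoothed equivariantly.

Call the result $W_1$. Let $\partial_0W_1$ be the oriented $2m$-manifold obtained from $\bigsqcup_\alpha\partial_0N_\alpha$ by the corresponding surgeries. Retracting the blocks and handles to their cores, we see that $W_1$ is equivariantly homotopy equivalent to $Y_1$ in the smooth case. In the continuous case it is equivariantly homotopy equivalent to $Y_1$ with the orbit over $\CP$ collapsed.

\begin{lem}\label{lem:handles}
Let $\gamma_1,\dots,\gamma_l$ be loops in $W_1$. One can attach equivariant handles $T\times D^2\times D^{2m-2}$ along $\partial_0W_1$ so that the result is homotopy equivalent to $W_1$ with free $2$-cells attached along $\gamma_1,\dots,\gamma_l$.
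\end{lem}
\begin{proof}
The map $\pi_1(\partial_0N_\alpha)\to\pi_1(N_\alpha)$ is onto. Indeed, $\partial_0N_\alpha$ fibres over the core with connected fibre $S_\alpha$, except for the exceptional block, which is contractible. So every path in a block with endpoints in the regular boundary can be deformed into the regular boundary, keeping the endpoints fixed. By general position it can also be kept away from the chosen orbits, which have codimension $2m-1\ge3$. A passage through a handle can be moved to the lateral boundary of the handle. Thus each $\gamma_i$ is freely homotopic to a loop in $\partial_0W_1$.

The nonfree points of $\partial_0W_1$ lie in finitely many submanifolds of codimension at least $2$. So we may assume that the loops lie in the free part $U$ of $\partial_0W_1$. The quotient $U/T$ is an oriented manifold of dimension $2m-1\ge3$. After a further homotopy, the loops project to disjoint smoothly embedded circles in $U/T$. These have trivial normal bundles, by orientability. Over a tubular neighbourhood of such a circle, the principal bundle $U\to U/T$ has a section extending $\gamma_i$. This gives disjoint equivariant embeddings
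\[
T\times S^1\times D^{2m-2}\to U\qquad\text{with}\qquad(u,z,0)\mapsto u\gamma_i(z).
\]
We attach the handles along these embeddings.
\end{proof}

By Lemma~\ref{lem:handles} and Corollary~\ref{cor:model} we obtain a compact $T$-space $W$ of dimension $2m+1$ with the following properties.
\begin{itemize}
\item In the continuous case $W$ is contractible, and every subgroup of $\mu_\CP$ belongs to $\Stab(\mu_\CP,W)$.
\item In the smooth case $W$ is a smooth manifold with boundary, homotopy equivalent to $S^3$. Its stabilizers are exactly the groups $\mu_\alpha$ with $|\alpha|\le e(d)$.
\end{itemize}
Indeed, the cores provide the nontrivial stabilizers listed, and $U$ provides the trivial one. In the smooth case every stabilizer is contained in some $\mu_\alpha$ with $\alpha\in\CA$.

\subsection{Completing the proof of Theorem~\ref{thm:examples}}

In the smooth case put $t=1$. In both cases let
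\[
X=W^t\times[0,1]^k,\qquad k=d+1-t(2m+1)\ge1,
\]
with the product action of $T^t$ on $W^t$ and the trivial action on the cube.

We claim that $X$ is a compact $(d+1)$-manifold with boundary. In the smooth case this is clear, and we smooth its corners equivariantly. In the continuous case, $W$ is locally homeomorphic to open subsets of $\BR^4\times[0,\infty)$ or of $c\Sigma\times[0,\infty)$, where $c\Sigma$ is the open cone. The double suspension theorem of Cannon and Edwards \cite{Cannon} says that the double suspension of a homology sphere is a sphere. Hence $c\Sigma\times\BR$ is a topological $5$-manifold. As $[0,\infty)^2$ is homeomorphic to $\BR\times[0,\infty)$, the product of $W$ with any positive-dimensional manifold with boundary is again a manifold with boundary. The claim follows by induction on $t$.

The closed $d$-manifold $M=\partial X$ is invariant and contains a copy of $W^t$. So it has the same stabilizers as $W^t$. In the continuous case, these include the $2^{t\omega}$ subgroups $\mu_{\alpha_1}\times\dots\times\mu_{\alpha_t}$ of $\mu_\CP^t$. It remains to identify $M$.

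The manifold $X$ is simply connected, and $H^d(X)=H^{d-1}(X)=0$ because $d\ge5$. By Lefschetz duality, $M$ is connected and $H_1(M)=0$. Write $X=X_0\times[0,1]$. Then $M$ is the union of two copies of the simply connected polyhedron $X_0$, glued along a subpolyhedron. By van Kampen's theorem $\pi_1(M)$ is free. Since $H_1(M)=0$, it is trivial.

In the continuous case $X$ is contractible, so $M$ is a simply connected homology sphere. It is homeomorphic to $S^d$ by the topological Poincar\'e conjecture in dimensions $d\ge5$ \cite{Newman}. This proves (a).

In the smooth case $X$ is simply connected of dimension at least $6$. By Whitney's embedding theorem, a homotopy equivalence $S^3\to X$ is homotopic to an embedding into the interior. Its normal bundle is trivial, since $\pi_2(\mathrm{SO}(d-2))=0$. Remove an open tubular neighbourhood. What remains is a cobordism from $S^3\times S^{d-3}$ to $M$. It is simply connected, because the sphere has codimension $d-2\ge3$, and both of its ends are simply connected. By excision, its homology relative to $S^3\times S^{d-3}$ vanishes. The $h$-cobordism theorem \cite[Theorem 9.1]{Milnor} shows that $M$ is diffeomorphic to $S^3\times S^{d-3}$. This proves (b).\qed

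\section{Proof of Theorem~\ref{thm:positive}}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(a)]
By Lemma~\ref{lem:reduction} it is enough to consider an admissible group $G$ acting smoothly on $M=S^d$, with $d\ge2$ even. By Lemma~\ref{lem:Euler}(a) we have $\chi(M^G)=2$, so there is a point $x\in M^G$. For $K\in\Stab(G_p,M)$, the set $M^K$ contains $M^G$. By Proposition~\ref{prop:Smith}(d) it is either connected or a pair of points, and in the second case it equals $M^G$. So at most one member of $\CF$ misses $x$. Lemma~\ref{lem:antichain} gives $|\CF|\le2^{d/2}+1$, and Lemma~\ref{lem:components}(c) gives $|\Stab(G,M)|\le2^{|\CF|}$.
\end{proof}

For part (b) we need the following results on $3$-manifolds.
\begin{enumerate}[\indent(1)]
\item Every continuous action of a finite group on a smooth $3$-manifold is a uniform limit of smooth actions (Pardon \cite[Theorem 1.1]{Pardon}).
\item Every smooth action of a finite group on $S^3$ is conjugate to an orthogonal action (see \cite{DL}).
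\item If $\pi$ is the fundamental group of a compact $3$-manifold, then $\pi$ and $\Aut(\pi)$ are virtually torsion free (Aschenbrenner and Friedl \cite[Introduction]{AF}). In particular, their finite subgroups have bounded order.
\item The end compactification of the universal cover of a closed connected $3$-manifold is $S^3$.
\end{enumerate}
Fact (4) is a standard consequence of geometrization. The universal cover of a closed orientable irreducible $3$-manifold is $S^3$ or $\BR^3$ (see \cite{AFW}). By the prime decomposition, a general universal cover is therefore a connected sum of copies of $S^3$ and $\BR^3$ along a tree. Such a sum is the complement of a compact totally disconnected subset of $S^3$.

\begin{lem}\label{lem:S3}
If a group $Q$ is admissible for $S^3$ and acts continuously and effectively on it, then $|\Stab(Q,S^3)|\le3$.
\end{lem}
\begin{proof}
Call the action $\rho$, and suppose that there are points $x_1,x_2,x_3$ with distinct nontrivial stabilizers. Choose $g_i\in Q_{x_i}$ of prime order $p_i$. By Proposition~\ref{prop:Smith}, the fixed sets of $g_i$ and of $(Q_{p_i})_{x_i}$ are both circles. One contains the other, so they are the same circle $F_i\in\CF$. By Lemma~\ref{lem:surface} the stabilizer is constant along $F_i$. Hence $F_1,F_2,F_3$ are pairwise disjoint.

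Let $\rho'$ be a smooth action sufficiently close to $\rho$, as provided by (1). By compactness, the fixed set of $\rho'(g_i)$ lies in a small neighbourhood of $F_i$. So these three fixed sets are pairwise disjoint.

We show that they are nonempty. Write $g=g_i$ and $p=p_i$. Choose open balls $D_0\subset\dots\subset D_4$ around $x_i$ such that
\[
\rho(g^a)\big(\overline{D_l}\big)\subset D_{l+1}\qquad\text{for all $a$ and all $l<4$}.
\]
The same inclusions hold for $\rho'$. Let $E$ be a contractible free $\langle g\rangle$-CW complex. We construct a $\rho'$-equivariant map $E^{(4)}\to S^3$ which sends the skeleton $E^{(l)}$ into $\bigcup_a\rho'(g^a)D_l$. This is done by induction on $l$: the union lies in the contractible set $D_{l+1}$, so the map extends into $D_{l+1}$ over one $(l+1)$-cell from each orbit, and then equivariantly over the others. If $\langle g\rangle$ acted freely under $\rho'$, then the injective map
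\[
\BF_p\cong H^4\big(E/\langle g\rangle;\BF_p\big)\to H^4\big(E^{(4)}/\langle g\rangle;\BF_p\big)
\]
would factor through $H^4(S^3/\langle g\rangle;\BF_p)=0$. So $\rho'(g)$ has a fixed point.

By (2) and \eqref{eq:linear}, $\rho'$ is conjugate to an action by rotations in two orthogonal planes of $\BR^4$. For such an action, every nonempty fixed set contains the unit circle of one of the two planes. Three such sets cannot be pairwise disjoint, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(b)]
By Theorem~\ref{thm:continuous} we may assume that $M$ is a closed $3$-manifold. Choose a number $q$ exceeding the constants $p_0$ of $M$ and of $S^3$, and exceeding the bounds in (3) for all components of $M$. Call a prime \emph{large} if it exceeds $q$. By Lemma~\ref{lem:reduction} it suffices to bound $|\Stab(G,M)|$ for nilpotent groups $G$ whose order has only large prime factors. Such a group preserves each component of $M$. So we may assume that $M$ is connected and that the action is effective and nontrivial.

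Let $\tilde M$ be the universal cover, $\pi$ its group of deck transformations, and $\tilde G$ the group of all lifts of elements of $G$. Then $\tilde G/\pi=G$. If $y\in\tilde M$ lies over $x$, then $\tilde G_y$ maps isomorphically onto $G_x$. By the choice of $q$, the conjugation action of $\tilde G_y$ on $\pi$ is trivial. Hence $\tilde G_y$ lies in the centralizer $Z$ of $\pi$ in $\tilde G$.

The group $Z$ is a central extension of a subgroup of $G$, so it is nilpotent. Therefore its elements of finite order with only large prime factors form a subgroup $Q$. We have $Q\cap\pi=\{1\}$ by the choice of $q$, so $Q$ embeds in $G$. Moreover, $\tilde G_y=Q_y$ for every $y\in\tilde M$. By (4), the action of $Q$ on $\tilde M$ extends to $S^3$. The group $Q$ is trivial or admissible for $S^3$, so Lemma~\ref{lem:S3} gives
\[
|\Stab(G,M)|\le|\Stab(Q,\tilde M)|\le|\Stab(Q,S^3)|\le3.\qedhere
\]
\end{proof}

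\end{document}
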